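\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}_{\operatorname{rat}}}
\newcommand{\Krat}{\mathbf{K}_{\operatorname{rat}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the saturation theorem for distinct-degree polynomials}
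\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of \'Alvarez's theorem that, in a minimal $\Z^k$-system, the topological rational Kronecker factor is characteristic for iterates of transitive transformations along polynomials of distinct degrees. Of the deep results behind the original proof, we keep only an ergodic theorem of Frantzikinakis and Kuca. We do not use nilsystems, regionally proximal relations, almost one-to-one extensions or multiple recurrence theorems. As an application, we recover \'Alvarez's criterion for joint transitivity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiple ergodic averages}

Since Furstenberg's proof of Szemer\'edi's theorem \cite{Fu}, much work has been devoted to the averages
\[
\frac1N\sum_{n=1}^N T_1^{p_1(n)}f_1\cdots T_d^{p_d(n)}f_d,
\]
where the $T_i$ are commuting measure preserving transformations, the $p_i$ are integer polynomials and the $f_i$ are bounded functions. They converge in $L^2$ by a theorem of Walsh \cite{Wa}. To describe the limit, one looks for characteristic factors, that is, factors onto which the $f_i$ can be projected without changing it. For polynomials of distinct degrees, Chu, Frantzikinakis and Host \cite{CFH} showed that pro-nilfactors suffice, and Frantzikinakis and Kuca \cite{FK} reduced these to the rational Kronecker factors.

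\subsection{Topological characteristic factors}

The corresponding question about orbit closures goes back to Glasner \cite{Gl}. For a single minimal homeomorphism, Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} answered it along arithmetic progressions in terms of the maximal $\infty$-step pro-nilfactor $X_\infty$. Qiu \cite{Qiu} treated polynomial iterates, and further refinements appear in \cite{GKLMRR,Ko,WY,YY}. For commuting transformations, \'Alvarez obtained the following result. The relation $\Krat$ is recalled in Section~\ref{ss:krat}.

\begin{maintheorem}[\cite{Al}]\label{thm:A}
Suppose that $(X,S_1,\dots,S_k)$ is a minimal $\Z^k$-system and that $T_1,\dots,T_d\in\langle S_1,\dots,S_k\rangle$ are transitive. Let $p_1,\dots,p_d$ be nonconstant integer polynomials that vanish at $0$ and have distinct degrees. Then all points $x$ of some dense G$_\delta$ set $\Omega\subseteq X$ have the following property: if $(x,x_j)\in\bigcup_{i=1}^d\Krat(X,T_i)$ for $j=1,\dots,d$, then
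\[
(x_1,\dots,x_d)\in\overline{\{(T_1^{p_1(n)}x,\dots,T_d^{p_d(n)}x):n\in\Z\}}.
\]
\end{maintheorem}

The proof in \cite{Al}, which is the only one we know of, passes through $X_\infty$. It uses the structure theory of that factor \cite{HKM,SY}, makes the factor map open by an almost one-to-one modification, and adapts the saturation theorem of \cite{GHSWY} with the help of the IP Szemer\'edi theorem \cite{FuKa}. Polynomials are then reached by several nested inductions, which rely on \cite{BL} and on polynomial orbits in nilmanifolds. Finally, the theorem of Frantzikinakis and Kuca is applied on $X_\infty$, and the two saturation statements are combined as in \cite{YY}.

Our purpose is to prove Theorem~\ref{thm:A} without the intermediate factor. We quote the same theorem of Frantzikinakis and Kuca (Theorem~\ref{thm:FK}), and otherwise use only textbook results: existence of invariant measures, the ergodic and martingale theorems, and Baire's theorem. The saturation result over $X_\infty$ in \cite[Theorem 4.1]{Al} is neither needed nor reproved.

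The ergodic result does not transfer directly, because measurable eigenfunctions need not be continuous. For example, an infinite adding machine has a strictly ergodic, topologically mixing model \cite{Le}. On that model Theorem~\ref{thm:FK} is a tautology, while Theorem~\ref{thm:A} asserts that polynomial orbits are dense. We therefore use ergodic theory only to \emph{improve a hypothetical counterexample}.

A counterexample gives open sets $V_0,\dots,V_d$ such that $V_0\cap\bigcap_iT_i^{-p_i(n)}V_i$ is always empty, although no finite factor accounts for this. Let $W_i$ be the open set of points that would complete such a configuration in position $i$. We show that $W_i$ is measurable for the rational Kronecker factor of $T_i$. By minimality, $V_i$ can be replaced with a finite intersection of translates of $W_i$ (Lemma~\ref{lem:replace}). Thus we may assume that $V_i$ is both open and measurable for that factor. Such sets can be treated almost as if the system were weakly mixing, by the covering argument of Kwietniak and Oprocha \cite{KO} and Huang, Shao and Ye \cite{HSY}, whose relative form appears in \cite{Al,Qiu}. We do this for linear iterates in Section~\ref{s:linear} and for polynomials in Section~\ref{s:pet}.

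\subsection{The joint transitivity problem}

A sequence $(R_n)_{n\in\Z}$ of homeomorphisms of a compact metric space is \emph{transitive} if $\{R_nx:n\in\Z\}$ is dense for a dense G$_\delta$ set of points $x$. The sequences $(T_i^{p_i(n)})_n$, $1\le i\le d$, are \emph{jointly transitive} if $\{(T_1^{p_1(n)}x,\dots,T_d^{p_d(n)}x):n\in\Z\}$ is dense in $X^d$ for a dense G$_\delta$ set of $x\in X$. Donoso, Koutsogiannis and Sun \cite{DKS} characterized this property for linear iterates and raised the problem for polynomials. Our argument also gives \'Alvarez's answer for distinct degrees.

\begin{maintheorem}[\cite{Al}]\label{thm:B}
Let $X$ and $T_1,\dots,T_d$ be as in Theorem~\ref{thm:A}, and let $p_1,\dots,p_d$ be nonconstant integer polynomials of distinct degrees. Joint transitivity of the sequences $(T_i^{p_i(n)})_n$, $1\le i\le d$, is equivalent to transitivity of $(T_1^{p_1(n)}\times\dots\times T_d^{p_d(n)})_n$ on $X^d$.
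\end{maintheorem}

\section{Background}

\subsection{Topological dynamics}

Throughout, $X$ is a compact metric space and $S_1,\dots,S_k$ are commuting homeomorphisms of $X$. We assume that the group $G=\langle S_1,\dots,S_k\rangle$ acts \emph{minimally}, that is, all its orbits are dense. Then finitely many translates of any nonempty open set cover $X$. An element $T\in G$ is \emph{transitive} if some orbit $\{T^nx:n\in\Z\}$ is dense.

Since $G$ is abelian, we can fix a $G$-invariant Borel probability measure $\mu$. By minimality, nonempty open sets have positive measure. We write $Tf=f\circ T$ and $T^{r\Z}x=\{T^{rn}x:n\in\Z\}$, and $\N=\{1,2,\dots\}$. An \emph{integer polynomial} is a polynomial $p$ with $p(\Z)\subseteq\Z$, and we put
\[
(\partial_hp)(n)=p(n+h)-p(h).
\]

\subsection{Cells}

A \emph{cell} is a nonempty clopen set $B$ such that every translate $gB$, $g\in G$, is equal to $B$ or disjoint from it. The translates of a cell form a finite partition of $X$, so its stabilizer $G_B$ has finite index in $G$. The space $X$ is a cell, and so are translates of cells and nonempty intersections of two cells. Given finitely many clopen sets with finite $G$-orbits, their translates generate a finite algebra. Its atoms are permuted by $G$, and hence are cells.

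\begin{definition}
A set $A\subseteq X$ \emph{fills} the cell $B$ if $A$ meets every cell contained in $B$.
\end{definition}

In this case $A$ fills every cell contained in $B$, and the sets $A\cap B$ and $gA$, $g\in G_B$, also fill $B$. The next lemma collects standard facts. Part (2) is a form of the semi-openness of factor maps, and part (3) rests on the periodic decompositions of transitive maps (compare \cite{Ba}).

\begin{lemma}\label{lem:cells}
Let $B$ be a cell, let $U\subseteq B$ be nonempty and open, let $T\in G$ be transitive, and let $r\in\N$.
\begin{enumerate}
\item There are $g_1,\dots,g_\ell\in G_B$ with $B=\bigcup_{j=1}^\ell g_j^{-1}U$.
\item The set $U$ fills some cell contained in $B$. So does any orbit $T^{r\Z}x\subseteq B$.
\item If an open set $V$ fills $B$, then $U\cap T^{-rn}V\ne\emptyset$ for some $n\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cover $X$ by finitely many sets $g^{-1}U$. Those that meet $B$ have $g\in G_B$.

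(2) Let $A$ be $U$ or $T^{r\Z}x$. In both cases some finite union $g_1A\cup\dots\cup g_\ell A$ of translates meets every cell. For $U$ this is minimality. For the orbit, note that $T$ permutes the translates of any cell in a single cycle, so $T^{\Z}x$ meets every cell.

If $A$ filled no cell, then neither would any $g_jA$. We could then choose cells $B_1\supseteq\dots\supseteq B_\ell$ with $B_j\cap g_jA=\emptyset$, and $B_\ell$ would miss the union. Hence $A$ fills some cell $B'$. Since $A\subseteq B$, the set $B\cap B'$ is a cell, and $A$ fills it.

(3) Let $x_0$ have a dense $T$-orbit. The closure of an open $T^r$-invariant set $O$ is the closure of $O\cap T^{\Z}x_0$, so it is determined by $\{0\le j<r:T^jx_0\in O\}$. Thus there are finitely many such closures, and $G$ permutes them. The union of their boundaries is closed, $G$-invariant and nowhere dense, so it is empty. Therefore each $\overline O$ is clopen with finite $G$-orbit, and $X\setminus\overline O$ is a union of cells.

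Take $O=\bigcup_nT^{-rn}V$. No cell contained in $B$ misses $V$, so $B\subseteq\overline O$. Hence $U$ meets $O$.
\end{proof}

\subsection{Rational and Toeplitz sets}

For $T\in G$, let $\cI(T)$ be the $\sigma$-algebra of $T$-invariant sets, taken modulo $\mu$-null sets. The measurable \emph{rational Kronecker factor} $\cK(T)$ is generated by the increasing sequence $\cI(T^{r!})$, $r\in\N$. Its $L^2$ space is the closed span of the eigenfunctions of $T$ whose eigenvalues are roots of unity. If $f\in L^2(\mu)$ is $\cK(T)$-measurable, then
\begin{equation}\label{eq:rigid}
\sup_{n\in\Z}\|T^{r!n}f-f\|_2\le 2\,\|f-\E(f\mid\cI(T^{r!}))\|_2\longrightarrow0\qquad(r\to\infty).
\end{equation}
The following theorem requires no ergodicity assumption. It is used only in Lemma~\ref{lem:dualpoly}.

\begin{theorem}[{\cite[Theorem 2.10]{FK}}]\label{thm:FK}
Let $T_1,\dots,T_d$ be commuting invertible measure preserving transformations of $(X,\mu)$, and let $q_1,\dots,q_d\in\Z[t]$ be linearly independent and vanish at $0$. For all $f_1,\dots,f_d\in L^\infty(\mu)$,
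\[
\lim_{N\to\infty}\Big\|\frac1N\sum_{n=1}^N\Big(\prod_{j=1}^dT_j^{q_j(n)}f_j-\prod_{j=1}^dT_j^{q_j(n)}\E(f_j\mid\cK(T_j))\Big)\Big\|_2=0.
\]
\end{theorem}

\begin{definition}
Let $T\in G$. A set $V\subseteq X$ is \emph{$T$-rational} if it is open and belongs to $\cK(T)$. It is \emph{$T$-Toeplitz} if it is open and, for almost every $x\in V$, there is $r\in\N$ with $T^{r\Z}x\subseteq V$.
\end{definition}

Both classes contain the cells and are closed under finite intersections and under translation by $G$. A $T$-Toeplitz set $V$ is $T$-rational, since it agrees almost everywhere with $\bigcup_r\bigcap_nT^{rn}V$. If it is nonempty, then it has positive measure, so it contains some orbit $T^{r\Z}x$.

\subsection{Obstructions and dual sets}

Fix $s\geq1$ and sequences $\gamma_0,\dots,\gamma_s\colon\Z\to G$.

\begin{definition}
A tuple $(V_0,\dots,V_s)$ of open sets is an \emph{obstruction} for these sequences if the sets fill a common cell and $\bigcap_{j=0}^s\gamma_j(n)^{-1}V_j=\emptyset$ for all $n\in\Z$. The $i$-th \emph{dual set} of any tuple of open sets is the open set
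\[
W_i=\bigcup_{n\in\Z}\gamma_i(n)\Big(\bigcap_{j\ne i}\gamma_j(n)^{-1}V_j\Big).
\]
\end{definition}

These are analogues for sets of the dual functions of ergodic theory. Note that $W_i$ does not depend on $V_i$, and that the intersections $\bigcap_{j}\gamma_j(n)^{-1}V_j$ are all empty exactly when $V_i\cap W_i=\emptyset$. The following observation is the key to the paper.

\begin{lemma}\label{lem:replace}
Let $(V_0,\dots,V_s)$ be an obstruction and let $T\in G$. If $W_i$ is $T$-rational, then $V_i$ can be replaced by a $T$-rational set so that the tuple remains an obstruction. The same holds with ``Toeplitz'' in place of ``rational''.
\end{lemma}

\begin{proof}
Let $B$ be a cell filled by all the sets. By Lemma~\ref{lem:cells}(1), finitely many $G_B$-translates of $V_i\cap B$ cover $B$. Since $V_i\cap W_i=\emptyset$, there is a finite set $F\subseteq G_B$ with
\[
B\cap\bigcap_{g\in F}gW_i=\emptyset.
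\]
Choose such an $F$ of least cardinality. It is nonempty, and after translating it we may assume that $\mathrm{id}\in F$. The set
\[
V=B\cap\bigcap_{g\in F\setminus\{\mathrm{id}\}}gW_i
\]
is nonempty and disjoint from $W_i$, and it is $T$-rational or $T$-Toeplitz whenever $W_i$ is. By Lemma~\ref{lem:cells}(2), it fills a cell contained in $B$. The sets $V_j$, $j\ne i$, fill that cell too.
\end{proof}

\section{Linear iterates of a transitive transformation}\label{s:linear}

In this section, we show that rational sets cannot form an obstruction for linear iterates. We begin with a density argument, modeled on the proof of Steinhaus's theorem on difference sets, which allows us to pass to Toeplitz sets.

\begin{lemma}\label{lem:duallin}
Let $T\in G$, let $c_0,\dots,c_s$ be distinct integers with $s\ge1$, and let $V_0,\dots,V_s$ be $T$-rational. Then the dual sets for the sequences $\gamma_j(n)=T^{c_jn}$ are $T$-Toeplitz.
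\end{lemma}

\begin{proof}
Fix $i$ and put $b_j=c_j-c_i\neq0$ for $j\ne i$. The set $W_i$ is the union over $m\in\Z$ of the $T$-rational sets $E_m=\bigcap_{j\ne i}T^{-b_jm}V_j$. Fix $m$, and let $\delta_r(x)$ be the upper density of $\{n\in\Z:T^{rn}x\notin E_m\}$ along the intervals $[-N,N]$. The function $\delta_r$ is $T^r$-invariant.

Suppose that $\delta_r(x)\sum_{j\ne i}|b_j|<1$. The set $\{n:T^{b_jrn}x\notin E_m\}$ has upper density at most $|b_j|\delta_r(x)$, so some $n$ satisfies $T^{b_jrn}x\in E_m$ for all $j\ne i$. Then $x\in E_{m+rn}\subseteq W_i$. By the invariance of $\delta_r$, we even have $T^{r\Z}x\subseteq W_i$.

By the pointwise ergodic theorem and the martingale convergence theorem,
\[
\delta_{r!}=\E(\one_{X\setminus E_m}\mid\cI(T^{r!}))\longrightarrow\one_{X\setminus E_m}\quad\text{almost everywhere}.
\]
Hence the preceding paragraph applies, for a suitable $r$, to almost every $x\in E_m$.
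\end{proof}

\begin{theorem}\label{thm:linear}
Let $T\in G$ be transitive, let $c_0,\dots,c_s$ be distinct integers, and let $V_0,\dots,V_s$ be $T$-rational sets that fill a common cell. Then $\bigcap_{i=0}^sT^{-c_in}V_i\ne\emptyset$ for infinitely many $n\in\Z$.
\end{theorem}

\begin{proof}
It is enough to find one such $n$. Indeed, the intersection then has positive measure, and by \eqref{eq:rigid} so does the intersection at time $n+r!$ for all large $r$.

We argue by induction on $s$, the case $s=0$ being trivial. Suppose that $s\ge1$ and that $(V_0,\dots,V_s)$ is an obstruction. Applying Lemmas~\ref{lem:duallin} and~\ref{lem:replace} to each index in turn, we may assume that all the $V_i$ are $T$-Toeplitz. Let $B$ be a cell that they fill, and replace each $V_i$ by $V_i\cap B$. Subtract $c_0$ from all the $c_i$, and then multiply them by $[G:G_B]$. We still have an obstruction, and now $c_0=0$ and $T^{c_i}\in G_B$.

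Write $B=\bigcup_{j=1}^\ell g_j^{-1}V_0$ with $g_j\in G_B$. For $h\in\Z^\ell$ and $1\le i\le s$, consider the $T$-Toeplitz set
\[
A_i(h)=\bigcap_{j=1}^\ell T^{-c_ih_j}g_j^{-1}V_i\subseteq B.
\]
For $i=0,\dots,s$, we construct a cell $B_i\subseteq B$, an integer $r_i\geq 1$ and a coset $\Lambda_i$ of $r_i\Z^\ell$ such that
\begin{equation}\label{eq:overlap}
A_1(h),\dots,A_i(h)\ \text{ fill } B_i\ \text{ for every }h\in\Lambda_i.
\end{equation}

Start with $B_0=B$, $r_0=1$ and $\Lambda_0=\Z^\ell$. For $i\ge1$, take $h\in\Lambda_{i-1}$. Each set $T^{-c_ih_j}g_j^{-1}V_i$ fills $B$. Using Lemma~\ref{lem:cells}(3) with $r=|c_i|r_{i-1}$, we can change $h_1,\dots,h_\ell$ one after another by multiples of $r_{i-1}$, so that $B_{i-1}\cap A_i(h)\ne\emptyset$. This set is $T$-Toeplitz, so it contains an orbit $O=T^{r_i\Z}x$, where we may take $r_i$ to be a multiple of $r_{i-1}$. By Lemma~\ref{lem:cells}(2), $O$ fills a cell $B_i\subseteq B_{i-1}$. Put $\Lambda_i=h+r_i\Z^\ell\subseteq\Lambda_{i-1}$. Since $O$ is $T^{r_i}$-invariant, it is contained in $A_i(h')$ for every $h'\in\Lambda_i$. This gives \eqref{eq:overlap}.

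Now fix $h\in\Lambda_s$. By the induction hypothesis, there are $x$ and $n$ with $T^{c_in}x\in A_i(h)$ for $1\le i\le s$. In particular $x\in B$, so $g_jx\in V_0$ for some $j$. Since also $T^{c_i(n+h_j)}g_jx\in V_i$ for $1\le i\le s$, the tuple is not an obstruction, a contradiction.
\end{proof}

\section{Polynomial iterates along an admissible family}\label{s:pet}

In this section, we extend Theorem~\ref{thm:linear} to polynomials by means of Bergelson's PET induction \cite{Be}.

\subsection{Admissible families and their types}

By a \emph{tuple} we mean here an element $P=(p_1,\dots,p_d)$ of $\Z[t]^d$ with $P(0)=0$. We view it as a polynomial with coefficients in $\Z^d$, and denote the standard basis of $\Z^d$ by $e_1,\dots,e_d$. A tuple has \emph{direction} $i$ if it is nonzero and its leading coefficient lies in $\Z e_i$. The next definition is a variant of the nice families of \cite{CFH} and the very nice families of \cite{Al}.

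\begin{definition}
A finite set $\cP$ of tuples is \emph{admissible} if every $P\in\cP$ has a direction $i(P)$, and $P-Q$ has direction $i(P)$ whenever $P,Q\in\cP$ are distinct and $\deg Q\le\deg P$.
\end{definition}

In particular, members of equal degree have the same direction. The \emph{type} of $\cP$ is the sequence $(w_1,w_2,\dots)$, where $w_D$ counts the distinct leading coefficients of the members of degree $D$. Two types are compared at the largest index where they differ. This is a well-ordering.

\begin{lemma}\label{lem:type}
Let $\cP$ be a nonempty admissible family.
\begin{enumerate}
\item If $P_0\in\cP$ has least degree, then $\{P-P_0:P\in\cP\setminus\{P_0\}\}$ is admissible and has smaller type than $\cP$. Moreover, $i(P-P_0)=i(P)$.
\item There is $H\geq0$ with the following property. If the integers $h_1,\dots,h_\ell$ differ pairwise by more than $H$, then $\{\partial_{h_j}P:P\in\cP,\ 1\le j\le\ell\}$ is admissible and has the same type as $\cP$. Moreover, $i(\partial_{h_j}P)=i(P)$, and the only coincidences among the tuples $\partial_{h_j}P$ come from the identity $\partial_hP=P$ for linear $P$.
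\end{enumerate}
\end{lemma}

\begin{proof}
(1) The tuple $P-P_0$ has direction $i(P)$ by definition. Let $P,Q\neq P_0$ be distinct, with $\deg(Q-P_0)\le\deg(P-P_0)$. Then $\deg Q\le\deg P$, since otherwise $\deg(Q-P_0)=\deg Q>\deg P\ge\deg(P-P_0)$. So the difference $P-Q$ has direction $i(P)$, as required. The entry $w_D$ is unchanged for $D>\deg P_0$ and drops by one for $D=\deg P_0$.

(2) The operation $\partial_h$ preserves leading terms, and hence directions and the type. Let $P,Q\in\cP$ with $\deg Q\le\deg P=D$, and let $(P,h)\ne(Q,h')$. If $h=h'$, or if $P$ and $Q$ have different leading terms, then $\partial_hP-\partial_{h'}Q$ has the same leading term as $P-Q$. So it has direction $i(P)$.

Otherwise $h\ne h'$, and $P$ and $Q$ have a common leading term $vt^D$. If $D=1$, then $P=Q$ and we have one of the stated coincidences. If $D\ge2$, then $\partial_hP-\partial_{h'}Q$ has degree at most $D-1$, and its coefficient of $t^{D-1}$ is
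\[
D(h-h')v+u,
\]
where $u$ is the coefficient of $t^{D-1}$ in $P-Q$. Either $u=0$ or $u$ is the leading coefficient of $P-Q$, so $u,v\in\Z e_{i(P)}$. When $|h-h'|>|u|$, the displayed vector is a nonzero multiple of $e_{i(P)}$. Take $H$ to be the largest of the finitely many values $|u|$.
\end{proof}

\subsection{The induction}

Let $T_1,\dots,T_d\in G$ be transitive, and write $\bT^m=T_1^{m_1}\cdots T_d^{m_d}$ for $m\in\Z^d$.

\begin{theorem}\label{thm:pet}
Let $\cP$ be admissible. Let $V_0$ be open, and for each $P\in\cP$ let $V_P$ be $T_{i(P)}$-rational. If all these sets fill a common cell $B$, then there is $n\in\Z$ such that
\[
V_0\cap\bigcap_{P\in\cP}\bT^{-P(n)}V_P\ne\emptyset.
\]
\end{theorem}

\begin{proof}
We use induction on the type. There is nothing to prove for the empty family, so let $\cP\ne\emptyset$. We may assume that all the sets are contained in $B$. We may also replace each $P(t)$ by $P(rt)$, where $r=[G:G_B]$, since this preserves admissibility, directions and the type. Then $\bT^{P(n)}\in G_B$ for all $P$ and $n$. Write $B=\bigcup_{j=1}^\ell g_j^{-1}V_0$ with $g_j\in G_B$, and let $H$ be given by Lemma~\ref{lem:type}(2).

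We choose integers $h_1,\dots,h_\ell$, differing pairwise by more than $H$, so that the sets
\[
A_0=B,\qquad A_j=A_{j-1}\cap\bigcap_{P\in\cP,\ \deg P=1}\bT^{-P(h_j)}g_j^{-1}V_P\qquad(1\le j\le\ell)
\]
are nonempty. This is trivial if $\cP$ has no linear member. Otherwise, the linear members have the form $c\,t\,e_i$, with a common $i$ and distinct nonzero integers $c$. Suppose that $h_1,\dots,h_{j-1}$ have been chosen. The set $A_{j-1}$ is nonempty and $T_i$-rational. By Lemma~\ref{lem:cells}(2) it fills a cell contained in $B$, and the sets $g_j^{-1}V_P$ fill that cell too. Theorem~\ref{thm:linear} gives infinitely many $h_j$ with $A_j\ne\emptyset$, and we take one far from the previous choices.

Let $\cQ=\{\partial_{h_j}P:P\in\cP,\ 1\le j\le\ell\}$. For $Q\in\cQ$, define
\[
U_Q=\begin{cases}
A_\ell&\text{if $Q$ is linear},\\
\bT^{-P(h_j)}g_j^{-1}V_P&\text{if $Q=\partial_{h_j}P$ is not linear}.
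\end{cases}
\]
By Lemma~\ref{lem:type}(2), this is unambiguous, and $\cQ$ is admissible with the same type as $\cP$. Each $U_Q$ is a $T_{i(Q)}$-rational subset of $B$. The sets in the second line fill $B$, and $A_\ell$ fills a cell contained in $B$, so the sets $U_Q$ fill a common cell.

Let $Q_0\in\cQ$ have least degree. By Lemma~\ref{lem:type}(1), the induction hypothesis applies to $\{Q-Q_0:Q\ne Q_0\}$, with $U_{Q_0}$ in the role of $V_0$. It gives $y$ and $n$ with $\bT^{Q(n)-Q_0(n)}y\in U_Q$ for all $Q\in\cQ$. The point $x=\bT^{-Q_0(n)}y$ lies in $B$ and satisfies $\bT^{Q(n)}x\in U_Q$ for all $Q\in\cQ$. Taking $Q=\partial_{h_j}P$, we obtain
\[
\bT^{P(n+h_j)}g_jx\in V_P\qquad\text{for all }P\in\cP\text{ and }1\le j\le\ell.
\]
Finally, choose $j$ with $g_jx\in V_0$. Then $n+h_j$ has the required property.
\end{proof}

\section{Topological characteristic factors for distinct-degree polynomials}

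In this section, we remove the rationality assumption for polynomials of distinct degrees and deduce Theorem~\ref{thm:A}.

\subsection{The topological rational Kronecker factor}\label{ss:krat}

Following \cite{Al}, for $T\in G$ we let $\Krat(X,T)$ be the set of pairs $(x,y)$ such that $f(x)=f(y)$ whenever $f\in C(X)$ and $Tf=e^{2\pi i\alpha}f$ with $\alpha\in\Q$. The quotient of $X$ by this relation is the \emph{topological rational Kronecker factor}. We need only one fact about it.

\begin{lemma}\label{lem:krat}
If $(x,y)\in\Krat(X,T)$ for some $T\in G$, then every cell containing $x$ contains $y$.
\end{lemma}

\begin{proof}
If $B$ is a cell, then $\one_B$ is continuous and $T^r$-invariant for $r=[G:G_B]$. It is the sum of the continuous functions $f_a=\frac1r\sum_{m=0}^{r-1}e^{-2\pi iam/r}T^m\one_B$, $0\le a<r$, and $Tf_a=e^{2\pi ia/r}f_a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

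Let $T_1,\dots,T_d$ and $p_1,\dots,p_d$ be as in Theorem~\ref{thm:A}. Obstructions and dual sets now refer to the sequences $\gamma_0(n)=\mathrm{id}$ and $\gamma_j(n)=T_j^{p_j(n)}$, $1\le j\le d$.

\begin{lemma}\label{lem:dualpoly}
Suppose that $p_1,\dots,p_d\in\Z[t]$. For any open sets $V_0,\dots,V_d$ and any $1\le i\le d$, the dual set $W_i$ is $T_i$-rational.
\end{lemma}

\begin{proof}
Put $A_i=X\setminus W_i$, and $A_j=V_j$ for $j\ne i$. By the definition of $W_i$,
\begin{equation}\label{eq:empty}
A_0\cap T_1^{-p_1(n)}A_1\cap\dots\cap T_d^{-p_d(n)}A_d=\emptyset\qquad\text{for all }n\in\Z.
\end{equation}
For $1\le j\le d$, let $f_j=\E(\one_{A_j}\mid\cK(T_j))$. Then $0\le f_j\le1$, and $f_j>0$ almost everywhere on $A_j$. Set
\[
I(n)=\int_{A_0}\prod_{j=1}^dT_j^{p_j(n)}f_j\,d\mu.
\]

Fix $m\in\Z$ and $r\in\N$. The polynomials $q_j(n)=p_j(m+r!n)-p_j(m)$ vanish at $0$ and have distinct positive degrees, so they are linearly independent. Apply Theorem~\ref{thm:FK} to them and to the functions $T_j^{p_j(m)}\one_{A_j}$, and integrate over $A_0$. In view of \eqref{eq:empty}, we get
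\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^NI(m+r!n)=0.
\]
On the other hand, all values of the $q_j$ are divisible by $r!$. So \eqref{eq:rigid} shows that $\sup_n|I(m+r!n)-I(m)|$ tends to $0$ as $r\to\infty$. Hence $I(m)=0$.

The factors with $j\ne i$ in the integrand of $I(m)$ are positive almost everywhere on the subset $\bigcap_{j\ne i}\gamma_j(m)^{-1}V_j$ of $A_0$. Thus $f_i$ vanishes almost everywhere on the image of that subset under $\gamma_i(m)$. As $m$ is arbitrary, $f_i=0$ almost everywhere on $W_i$. Since $f_i>0$ almost everywhere on $X\setminus W_i$, the set $W_i$ agrees with $\{f_i=0\}\in\cK(T_i)$ up to a null set.
\end{proof}

\begin{proposition}\label{prop:open}
If the open sets $V_0,\dots,V_d$ fill a common cell, then for some $n\in\Z$,
\[
V_0\cap T_1^{-p_1(n)}V_1\cap\dots\cap T_d^{-p_d(n)}V_d\ne\emptyset.
\]
\end{proposition}

\begin{proof}
Replacing the $p_i(t)$ by $p_i(Mt)$, where $M$ is a common denominator of their coefficients, we may assume that $p_i\in\Z[t]$. Suppose that $(V_0,\dots,V_d)$ is an obstruction. Applying Lemmas~\ref{lem:dualpoly} and~\ref{lem:replace} for $i=1,\dots,d$ in turn, we obtain an obstruction in which $V_i$ is $T_i$-rational for every $i\ge1$. The family $\{p_1e_1,\dots,p_de_d\}$ is admissible because the degrees are distinct. This contradicts Theorem~\ref{thm:pet}.
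\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix a countable base of $X$. For each $d$-tuple $\mathbf V=(V_1,\dots,V_d)$ of basic open sets, let
\[
W(\mathbf V)=\bigcup_{n\in\Z}\bigcap_{j=1}^dT_j^{-p_j(n)}V_j,
\]
and let $C(\mathbf V)$ be the union of the cells that miss at least one $V_j$.

The open set $W(\mathbf V)\cup C(\mathbf V)$ is dense. Indeed, a nonempty open set $V_0$ fills some cell $B$. If all the $V_j$ fill $B$, then $V_0$ meets $W(\mathbf V)$ by Proposition~\ref{prop:open}. If not, some cell contained in $B$ lies in $C(\mathbf V)$, and $V_0$ meets that cell. By Baire's theorem,
\[
\Omega=\bigcap_{\mathbf V}\big(W(\mathbf V)\cup C(\mathbf V)\big)
\]
is a dense G$_\delta$ set.

Let $x\in\Omega$, let $x_1,\dots,x_d$ be as in the statement, and let $V_j$ be any basic neighborhood of $x_j$. By Lemma~\ref{lem:krat}, a cell containing $x$ contains every $x_j$, so it meets every $V_j$. Thus $x\notin C(\mathbf V)$, and therefore $x\in W(\mathbf V)$. In other words, $(T_1^{p_1(n)}x,\dots,T_d^{p_d(n)}x)\in V_1\times\dots\times V_d$ for some $n\in\Z$.
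\end{proof}

\section{Joint transitivity}

It remains to derive Theorem~\ref{thm:B} from Proposition~\ref{prop:open}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $R_n=T_1^{p_1(n)}\times\dots\times T_d^{p_d(n)}$. The points of $X^d$ with a dense orbit under $(R_n)_n$ form a G$_\delta$ set, which is invariant under the minimal coordinatewise action of $G^d$. Joint transitivity makes this set nonempty, and hence dense.

For the converse, suppose that $(R_n)_n$ is transitive. Let $V_0,\dots,V_d$ be nonempty open sets, and let $B_i$ be a cell filled by $V_i$. Let $B\subseteq B_0$ be an atom of the finite algebra generated by the translates of $B_0,\dots,B_d$. Some point of $B^d$ has a dense orbit, so there is $m\in\Z$ such that $T_i^{p_i(m)}B$ meets $B_i$ for $1\le i\le d$. Being an atom, $T_i^{p_i(m)}B$ is contained in $B_i$. Hence the sets
\[
V_0,\quad T_1^{-p_1(m)}V_1,\quad\dots,\quad T_d^{-p_d(m)}V_d
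\]
all fill the cell $B$. Proposition~\ref{prop:open}, applied to $\partial_mp_1,\dots,\partial_mp_d$, gives $n\in\Z$ with
\[
V_0\cap\bigcap_{i=1}^dT_i^{-p_i(m+n)}V_i\ne\emptyset.
\]
As $V_0$ is arbitrary, the open set $\bigcup_n\bigcap_{i=1}^dT_i^{-p_i(n)}V_i$ is dense. Intersecting these sets over all nonempty $V_1,\dots,V_d$ in a countable base gives the required dense G$_\delta$ set.
\end{proof}

\end{document}
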